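\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\l{\lambda}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\SLtwoC}{\mathrm{SL}(2,\C)}
\newcommand{\MCG}{\mathcal{MCG}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Xps}{\mathfrak{X}_{\mathrm{ps}}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Bc}{\mathcal{B}}
\DeclareMathOperator{\Tr}{tr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{On the Bowditch set of the three--holed projective plane}
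\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Maloni and Palesi: the Bowditch set of the three-holed projective plane is an open domain of discontinuity for the mapping class group in the $\SLtwoC$ character variety, and it strictly contains the primitive-stable characters. The proof combines one triangle inequality, one linear recurrence and K\"onig's lemma.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s:intro}

In this article we consider the character variety $\X=\mathrm{Hom}(F_3,\SLtwoC)/\!/\SLtwoC$, where the free group $F_3$ is viewed as the fundamental group of the three-holed projective plane $N$. The mapping class group $\MCG(N)$ acts on $\X$ by $g\cdot\rho=\rho\circ g_*^{-1}$, and we are interested in its \emph{domains of discontinuity}: invariant open sets in which every compact subset meets its translate by $g$ for only finitely many $g$.

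Minsky \cite{min} showed that the set $\Xps$ of primitive-stable characters is a domain of discontinuity for the whole of $\Out(F_3)$, and that it contains the discrete, faithful, convex-cocompact characters. A second source of domains is the work of Bowditch \cite{bow} on the punctured torus, which imposes conditions on the traces of simple closed curves. It was extended to the one-holed torus by Tan--Wong--Zhang \cite{twz}, to the four-holed sphere by Maloni--Palesi--Tan \cite{mpt}, and to $N$ by Maloni--Palesi \cite{mp}. See \cite{cms} for a recent survey.

Let $\Sc_2$ be the set of essential $2$--sided simple closed curves in $N$. The \emph{Bowditch set} $\X_Q(N)$ consists of the characters $\rho\in\X$ such that:
\begin{enumerate}
\item[(BQ1)] $\Tr\rho(\xi)\notin[-2,2]$ for every $\xi\in\Sc_2$;
\item[(BQ2)] for every $K>0$, only finitely many $\xi\in\Sc_2$ satisfy $|\Tr\rho(\xi)|\le K$.
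\end{enumerate}
Our purpose is to give a simpler proof of the main result of \cite{mp}.

\begin{introthm}[Maloni--Palesi]\label{Main}
The set $\X_Q(N)$ is open in $\X$ and invariant under $\MCG(N)$, and $\MCG(N)$ acts on it properly discontinuously. It strictly contains $\Xps$, and hence the set of discrete, faithful, convex-cocompact characters.
\end{introthm}

The only earlier proof that we know is the one in \cite{mp}, which follows Bowditch's scheme. A character orients the edges of a tree $\Upsilon$ built from the curves of $N$. A fork lemma shows that the curves of small trace form connected sets. This is used to construct an attracting subtree, which is shown to be finite exactly on the Bowditch set and to be controlled under perturbation. Fibonacci growth estimates then connect the result with (BQ2). A subtree of this kind also appears in Schlich's recent treatment of $F_2$ acting on Gromov-hyperbolic spaces \cite{sch}.

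We keep the tree $\Upsilon$, but we need none of these steps, nor the quartic equation of $\X$. We show directly that, near a point of $\X_Q(N)$, the traces of simple closed curves tend to infinity \emph{uniformly}. Openness and proper discontinuity follow at once. By K\"onig's lemma it is enough to prove uniform divergence beyond some edge of each ray of $\Upsilon$, and there are two kinds of rays. A ray of the first kind reaches an edge satisfying an open condition which forces the traces to double at every later step. A ray of the second kind eventually follows the twists about a single $2$--sided curve. The traces along it then solve a linear recurrence, and the edges branching off it far enough out all satisfy the same open condition.

Several ingredients come from earlier work. The tree is due to Scharlemann \cite{scha}, and its use for traces to Huang--Norbury \cite{hn} and \cite{mp}. The recurrence of Lemma \ref{lem:face} is the one studied in \cite{mp}, after \cite{bow,twz,mpt}, and Lemma \ref{lem:ray} is a relative of the lemmas on descending rays in those papers. That large traces keep growing away from an edge is an idea of Bowditch; for related uses see Hu--Tan--Zhang \cite{htz} and Rebelo--Roeder \cite{rr}. What we add is a form of this idea (Definition \ref{def:exp}) that is open and tolerates a very small $1$--sided trace, together with the compactness argument that makes it sufficient.

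Section \ref{s:not} recalls the topology of $N$ and the trace identities. Section \ref{s:analysis} proves the uniform divergence. In Section \ref{s:proof} we deduce Theorem \ref{Main}, and also recover a description of $\X_Q(N)$ that uses a single constant in place of (BQ2).

\section{Notations}\label{s:not}

\subsection{Simple closed curves on $N$}

By a \emph{curve} we mean the free homotopy class of an unoriented simple closed curve which is not peripheral and bounds neither a disc nor a M\"obius strip. We write $\Sc=\Sc_1\cup\Sc_2$ for the set of curves, divided into $1$--sided and $2$--sided ones. Each curve $\eta$ gives a continuous function $\rho\mapsto\Tr\rho(\eta)$ on $\X$. The traces of $1$--sided curves $\a,\b,\g,\d,\dots$ are written $a,b,c,d,\dots$, and $M$ is the largest modulus of the three boundary traces. All of these are functions of $\rho$.

\subsection{The tree $\Upsilon$}

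A set of distinct $1$--sided curves which pairwise intersect once is called a \emph{vertex}, an \emph{edge} or a \emph{face} if it has four, three or two elements respectively. We use the following topological facts, for which see Scharlemann \cite[Theorem 3.1]{scha} and Huang--Norbury \cite[Section 2]{hn}.

\begin{enumerate}
\item[(T1)] The vertices and edges, with inclusion as incidence, form a $4$--regular tree $\Upsilon$. Every $1$--sided curve and every face lies in some vertex, and the vertices containing a given curve span a subtree.
\item[(T2)] A regular neighborhood of a face $\{\a,\b\}$ has two boundary components. One is peripheral, and the other is a curve $\xi_{\a,\b}\in\Sc_2$ cutting off a pair of pants. The map $\{\a,\b\}\mapsto\xi_{\a,\b}$ is a bijection from the set of faces to $\Sc_2$.
\item[(T3)] If $\{\a,\b,\g\}$ is an edge, then $N$ is a disc with three half-twisted bands attached, whose cores close up to $\a,\b,\g$. Suitably oriented, these loops form a free basis of $\pi_1(N)$. The three boundary components are $\a\b$, $\b\g$, $\g\a$, and $\xi_{\a,\b}=\a\b^{-1}$. The two curves $\d,\d'$ which complete the edge to a vertex are $\a\b\g$ and $\a\g\b$.
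\end{enumerate}
Here (T1) restates Scharlemann's description of the complex of $1$--sided curves: start from a tetrahedron, and repeatedly cone off every free triangle to a new point.

By (T1), the vertices containing a face $\{\a,\b\}$ span a subtree in which every vertex has valence two, that is, a bi-infinite line. Its consecutive edges are $\{\a,\b,\g_n\}$, $n\in\Z$, for distinct curves $\g_n$ called the \emph{neighbors} of the face. In particular every $1$--sided curve lies in infinitely many faces.

\subsection{Trace relations}

Let $\l_{\a\b}$ be the trace of the peripheral curve attached to the face $\{\a,\b\}$ in (T2), so that $|\l_{\a\b}|\le M$. By (T3), the classical formulas for $\Tr AB+\Tr AB^{-1}$ and $\Tr ABC+\Tr ACB$ in $\SLtwoC$ (see \cite{gol}) read
\begin{align}
\Tr\rho(\xi_{\a,\b})&=ab-\l_{\a\b},\label{eq:face}\\
d+d'&=\l_{\b\g}\,a+\l_{\a\g}\,b+\l_{\a\b}\,c-abc.\label{eq:edge}
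\end{align}

\subsection{The mapping class group $\MCG(N)$}

We let $\MCG(N)$ be the group of isotopy classes of all homeomorphisms of $N$. Isotopies may move the boundary, so the boundary twists, which act trivially on $\X$, are trivial. Theorem \ref{Main} for this group implies it for the pure subgroup.

\begin{Lemma}\label{lem:stab}
The stabilizer in $\MCG(N)$ of an edge of $\Upsilon$ is finite.
\end{Lemma}

\begin{proof}
The stabilizer of $\{\a,\b,\g\}$ permutes the pairs of pants cut off by $\xi_{\a,\b}$, $\xi_{\b,\g}$, $\xi_{\a,\g}$. Up to isotopy, each of these contains a unique arc joining its two components of $\partial N$. The three arcs are the co-cores of the bands in (T3), so they cut $N$ into a polygon. By the Alexander trick, a mapping class permuting them is determined by the induced permutation of the sides of this polygon.
\end{proof}

\section{Analysis of traces on $\Upsilon$}\label{s:analysis}

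\subsection{Two consequences of the BQ-conditions}

Given $\rho$, call a face $\{\a,\b\}$ \emph{small} if $|ab|\le 3M+3$. Every $\rho\in\X_Q(N)$ has the following properties.
\begin{enumerate}
\item[(P1)] Only finitely many faces are small.
\item[(P2)] If $\{\a,\b\}$ is small, then $\Tr\rho(\xi_{\a,\b})\notin[-2,2]$, and the traces $c_n$ of its neighbors are unbounded both as $n\to+\infty$ and as $n\to-\infty$.
\end{enumerate}
Indeed, by (BQ2), (T2) and \eqref{eq:face}, for each $K$ only finitely many faces have $|ab|\le K$. This gives (P1). Applied to the faces $\{\a,\g_n\}$ it gives $|ac_n|\to\infty$, which together with (BQ1) gives (P2). Note that (P1) prevents any $1$--sided trace from vanishing, since each $\a\in\Sc_1$ lies in infinitely many faces.

\emph{For the rest of this section we fix a character $\rho_0$ satisfying \textup{(P1)} and \textup{(P2)}.}

\begin{Definition}
A set $\mathcal{A}\subset\Sc$ \emph{diverges on} $U\subset\X$ if, for every $K$, only finitely many $\eta\in\mathcal{A}$ satisfy $\inf_{\rho\in U}|\Tr\rho(\eta)|\le K$. It \emph{diverges near $\rho_0$} if it diverges on some neighborhood of $\rho_0$.
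\end{Definition}

Finite sets diverge near $\rho_0$, and so does any finite union of sets which diverge near $\rho_0$. Our goal is to show that $\Sc$ does.

\subsection{Expanding edges}

We write $e=(\a,\b,\g;\d\to\d')$ for the edge $\{\a,\b,\g\}$ oriented from the vertex containing $\d$ to the vertex containing $\d'$. We say that $e$ \emph{drops} $\d$ and \emph{introduces} $\d'$. Its three \emph{successors} are the oriented edges which continue it without backtracking, namely $(\a,\b,\d';\g\to\g')$ and the two obtained by permuting $\a,\b,\g$. Define finite sets of curves by
$$\Bc_1(e)=\{\d'\},\qquad \Bc_{k+1}(e)=\bigcup_{e'\text{ successor of }e}\Bc_k(e'),$$
and call $\Bc(e)=\bigcup_{k\ge1}\Bc_k(e)$ the \emph{branch} of $e$.

Given $\rho$, put $h(e)=\max\{|a|,|b|,|c|\}$, and call $e$ \emph{large} if none of its three faces is small. In that case $|abc|>(3M+3)h(e)$, while the linear terms in \eqref{eq:edge} contribute at most $3Mh(e)$. Also $h(e)^2\ge|ab|>3$. Hence
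\begin{equation}\label{eq:key}
e\text{ large}\quad\Longrightarrow\quad |d|+|d'|>3h(e)\quad\text{and}\quad h(e)>1.
\end{equation}

\begin{Definition}\label{def:exp}
The oriented edge $e$ is \emph{expanding} for $\rho$ if it is large and $|d|<h(e)$.
\end{Definition}

This consists of four strict inequalities, so it is an open condition on $\rho$.

\begin{Lemma}\label{lem:exp}
If $e$ is expanding for $\rho$, then $|\Tr\rho(\eta)|>2^kh(e)$ for all $k\geq 1$ and $\eta\in\Bc_k(e)$.
\end{Lemma}

\begin{proof}
By \eqref{eq:key} we have $|d'|>2h(e)$, which is the case $k=1$. The successor $e'=(\a,\b,\d';\g\to\g')$ is large, because $|ad'|\ge|ac|$ and $|bd'|\ge|bc|$. It is expanding, because $|c|<|d'|=h(e')$. The same holds for the other two successors, and $h(e')>2h(e)$, so we conclude by induction on $k$.
\end{proof}

\subsection{Neighbors of a small face}

\begin{Lemma}\label{lem:face}
Let $\{\a,\b\}$ be small for $\rho_0$, with neighbors $\g_n$. Then $|c_n|\to\infty$ as $n\to+\infty$, uniformly on a neighborhood of $\rho_0$.
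\end{Lemma}

\begin{proof}
Put $t=ab-\l_{\a\b}$. Equation \eqref{eq:edge} for the edge $\{\a,\b,\g_n\}$ is
$$c_{n+1}+t\,c_n+c_{n-1}=p_n,\qquad\text{where } p_n=\l_{\b\g_n}a+\l_{\a\g_n}b.$$
By (T3), the three faces of an edge are attached to three different boundary components. Applying this to the edges $\{\a,\b,\g_n\}$ and $\{\a,\g_n,\g_{n+1}\}$, we see that $\l_{\a\g_n}$ and $\l_{\b\g_n}$ are exchanged when $n$ increases by one. So $p_n$ has period two.

By (P2) and \eqref{eq:face}, $t\notin[-2,2]$ near $\rho_0$. There the equation $\mu^2+t\mu+1=0$ has a unique root with $|\mu|>1$, and $q_n=(tp_n-2p_{n+1})/(t^2-4)$ is a solution of the recurrence with period two. Therefore
\begin{equation}\label{eq:AB}
c_n=A\mu^n+B\mu^{-n}+q_n .
\end{equation}
The functions $\mu,q_0,q_1$ are continuous in $\rho$, and so are $A$ and $B$, which are determined by the cases $n=0,1$. By (P2), $A(\rho_0)\ne0$. Hence on a small neighborhood of $\rho_0$ the quantities $|A|$ and $|\mu|-1$ are bounded away from zero, while $B,q_0,q_1$ are bounded.
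\end{proof}

\subsection{Rays}

A \emph{ray} is an infinite sequence of oriented edges $e_1,e_2,\dots$, each a successor of the previous one.

\begin{Lemma}\label{lem:ray}
Every ray contains an edge whose branch diverges near $\rho_0$.
\end{Lemma}

\begin{proof}
We distinguish two cases.

\smallskip
\underline{\textit{Case 1}:} all but finitely many $e_n$ are large for $\rho_0$.

It suffices to find an $e_n$ which is expanding for $\rho_0$. It is then expanding on a neighborhood of $\rho_0$, where its branch diverges by Lemma \ref{lem:exp} and the bound $h(e_n)>1$.

Suppose there is none, and put $h_n=h(e_n)$, evaluated at $\rho_0$. The curve $\d$ dropped by $e_n$ belongs to $e_{n-1}$, and the curve $\d'$ introduced by $e_n$ belongs to $e_{n+1}$. So, for all sufficiently large $n$,
$$1<h_n\le|d|\le h_{n-1}\qquad\text{and}\qquad 3h_n<|d|+|d'|\le h_{n-1}+h_{n+1},$$
by \eqref{eq:key} and because $e_n$ is not expanding. Thus $h_n$ converges to some $L\ge1$ with $3L\le2L$, which is absurd.

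\smallskip
\underline{\textit{Case 2}:} infinitely many $e_n$ contain a face which is small for $\rho_0$.

By (P1), a single small face $\{\a,\b\}$ lies in infinitely many $e_n$. As $\Upsilon$ is a tree, the ray eventually runs along the line of this face. We can therefore number its neighbors so that $e_n=(\a,\b,\g_n;\g_{n-1}\to\g_{n+1})$ for all sufficiently large $n$. The successors of $e_n$ are then $e_{n+1}$ and
$$f_n=(\b,\g_n,\g_{n+1};\a\to\a_n),\qquad f_n'=(\a,\g_n,\g_{n+1};\b\to\b_n).$$

Since $a$ and $b$ do not vanish at $\rho_0$, Lemma \ref{lem:face} gives a neighborhood $U$ of $\rho_0$ on which $M$, $|a|^{\pm1}$ and $|b|^{\pm1}$ are bounded and $r_n=\inf_U|c_{n+1}|$ tends to infinity. Consequently there is an $m$ such that, for all $n\ge m$, we have $r_n\ge1$ and both $f_n$ and $f_n'$ are expanding for every $\rho\in U$.

The branch $\Bc(e_m)$ is the union of the finite sets
$$\{\g_{n+1}\}\quad\text{and}\quad\Bc_k(f_n)\cup\Bc_k(f_n'),\qquad n\ge m,\ k\ge1.$$
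Throughout $U$, the traces of their elements have modulus at least $r_n$ and $2^kr_n$ respectively, by Lemma \ref{lem:exp}. For any $K$, only finitely many pairs $(n,k)$ with $n\ge m$ and $k\ge0$ satisfy $2^kr_n\le K$. So $\Bc(e_m)$ diverges on $U$.
\end{proof}

\subsection{Uniform divergence}

\begin{Theorem}\label{thm:div}
The set $\Sc$ diverges near $\rho_0$.
\end{Theorem}

\begin{proof}
We start with $\Sc_1$, using the argument of K\"onig's lemma. By (T1), $\Sc_1$ is the union of the four curves of one vertex and the branches of the four edges leaving it. Each branch is in turn the union of one curve and the branches of the three successors. So if $\Sc_1$ did not diverge near $\rho_0$, we could choose inductively a ray $e_1,e_2,\dots$ such that no $\Bc(e_n)$ diverges near $\rho_0$. This contradicts Lemma \ref{lem:ray}.

Let $U$ be a neighborhood of $\rho_0$ on which $\Sc_1$ diverges and $M$ is bounded. All but finitely many $\a\in\Sc_1$ satisfy $|a|\ge1$ on $U$, and the remaining traces do not vanish at $\rho_0$. After shrinking $U$, there is thus an $\varepsilon>0$ with $|a|\ge\varepsilon$ on $U$ for all $\a\in\Sc_1$. By \eqref{eq:face},
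$$\inf_U|\Tr\rho(\xi_{\a,\b})|\ \ge\ \varepsilon\max\Big\{\inf_U|a|,\ \inf_U|b|\Big\}-\sup_U M .$$
The right-hand side is at most a given $K$ for only finitely many pairs $\{\a,\b\}$. By (T2), $\Sc_2$ also diverges on $U$.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{s:proof}

The set $\X_Q(N)$ is invariant because $\MCG(N)$ permutes $\Sc_2$. The remaining assertions of Theorem \ref{Main} are the next two propositions.

\subsection{Openness and proper discontinuity}

\begin{Proposition}
The set $\X_Q(N)$ is open in $\X$, and $\MCG(N)$ acts on it properly discontinuously.
\end{Proposition}

\begin{proof}
Let $\rho_0\in\X_Q(N)$, and let $U$ be a neighborhood on which $\Sc$ diverges, given by Theorem \ref{thm:div}. Then (BQ2) holds throughout $U$, and all but finitely many $\xi\in\Sc_2$ satisfy $|\Tr\rho(\xi)|>2$ on $U$. The other traces lie outside $[-2,2]$ at $\rho_0$, hence on a smaller neighborhood. That neighborhood is contained in $\X_Q(N)$.

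Now let $C\subset\X_Q(N)$ be compact. It is covered by finitely many sets on which $\Sc$ diverges, so $\Sc$ diverges on $C$. Fix an edge $e$, and let $K$ be the maximum of $h(e)$ over $C$. If $\rho$ and $g\cdot\rho$ both lie in $C$, then for each $\a\in e$
$$|\Tr\rho(g^{-1}\a)|=|\Tr (g\cdot\rho)(\a)|\le K .$$
So the three curves of $g^{-1}e$ belong to a finite set which depends only on $C$ and $e$. This leaves finitely many possibilities for $g^{-1}e$, and by Lemma \ref{lem:stab} finitely many for $g$.
\end{proof}

\subsection{Primitive-stable characters}

An element of $F_3$ is \emph{primitive} if it belongs to a free basis. A representation is \emph{primitive-stable} \cite{min} if an orbit map from the Cayley tree of $F_3$ to $\mathbb{H}^3$ sends the axes of all primitive elements to quasi-geodesics with uniform constants. The following argument, including the example, is essentially that of \cite{mp}.

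\begin{Proposition}
$\Xps\subsetneq\X_Q(N)$.
\end{Proposition}

\begin{proof}
Let $\rho$ be primitive-stable. A primitive element $w$ translates its axis by its cyclically reduced length $\|w\|$. So there is a $\kappa>0$, independent of $w$, such that the translation length $\ell$ of $\rho(w)$ in $\mathbb{H}^3$ is at least $\kappa\|w\|$. In particular $\Tr\rho(w)\notin[-2,2]$, and
$$|\Tr\rho(w)|\ge2\sinh(\ell/2)\ge\kappa\|w\|.$$
By (T2) and (T3), every curve in $\Sc_2$ is represented by a primitive element $\a\b^{-1}$. Only finitely many conjugacy classes have bounded length, so $\rho$ satisfies (BQ1) and (BQ2).

For strictness, give the interior of $N$ a complete hyperbolic metric with three cusps. Its holonomy takes values in $\mathrm{PGL}(2,\R)\subset\mathrm{PSL}(2,\C)$, and lifts to a representation $\rho$ into $\SLtwoC$ because $F_3$ is free. Each $\xi\in\Sc_2$ is represented by a closed geodesic, of length $\ell$ say, and $\Tr\rho(\xi)=\pm2\cosh(\ell/2)$. A finite-area hyperbolic surface has only finitely many closed geodesics of bounded length, so $\rho\in\X_Q(N)$. But the boundary element $\a\b$ is primitive and has trace $\pm2$, so $\rho\notin\Xps$.
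\end{proof}

This completes the proof of Theorem \ref{Main}.

\subsection{Characterization by a single constant}

Since Section \ref{s:analysis} used only (P1) and (P2), it also gives the following.

\begin{Proposition}\label{pr:char}
A character lies in $\X_Q(N)$ if and only if it satisfies \textup{(P1)} and \textup{(P2)}.
\end{Proposition}

\begin{proof}
We have already seen that (P1) and (P2) are necessary. Conversely, they imply (BQ2) by Theorem \ref{thm:div}. Condition (BQ1) holds for small faces by (P2), and every other face has $|ab-\l_{\a\b}|>2M+3$.
\end{proof}

\begin{Remark}
The proof in \cite{mp} works with a second definition of the Bowditch set, which replaces (BQ2) by two conditions. One is the non-vanishing of a function $\sigma$ on faces, which is computed there to be a non-zero multiple of the product $AB$ in \eqref{eq:AB}. The other is that only finitely many faces satisfy $\min\{|a|,|b|\}<2+M$ and $|ab-\l_{\a\b}|<(2+M)^2+M$. Both follow from (BQ1) and (BQ2). Conversely, every small face satisfies these two inequalities, so the second definition implies (P1) and (P2). Proposition \ref{pr:char} therefore recovers the equivalence of the two definitions.
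\end{Remark}

\section{Concluding remarks}

The boundary traces were allowed to vary throughout, so openness and proper discontinuity were obtained in $\X$ itself. They pass by restriction to each relative character variety, under the pure mapping class group. Maloni and Palesi also prove that the logarithms of the traces have Fibonacci growth on $\X_Q(N)$. That is finer information than Theorem \ref{Main} requires, and we have neither used it nor reproved it.

\end{document}
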